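# A Moore sentence forces infinite models: a short proof that APAL, GAL and CAL lack the finite model property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ditmarsch, French and Galimullin proved that arbitrary public announcement logic (APAL), group announcement logic (GAL) and coalition announcement logic (CAL) lack the finite model property. We give one short proof for all three logics. With $\theta=\hat K_b p$, the formula $\theta\wedge\Box(\theta\to\Diamond(\theta\wedge\neg K_a\theta))$ holds on an infinite comb, and every model of it can be shrunk forever. In a separate section we show that the logic of arbitrary positive announcements also lacks the finite model property, which answers a question of the same authors.

## 1. Known results and what is new

A logic has the *finite model property* (FMP) if every satisfiable formula is satisfied in a finite model. We work in the setting of [1]: S5 models, countably infinitely many atoms, and a countable set of agents with at least two members.

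**Theorem 1** (van Ditmarsch, French and Galimullin [1]). *None of APAL, GAL and CAL has the FMP.*

The simplest previous proof I know is the original one. It uses quantified formulas to divide worlds into "roots" and "stems", according to whether certain neighbours can be told apart. Its formula says that each stem can be separated from the roots by an announcement, but no root can be separated from all the stems. In a finite model, negating and conjoining the separating announcements gives a contradiction. The argument is given for APAL and then transferred to GAL and CAL. A similar separation strategy shows that BAPAL, which quantifies over Boolean announcements only, lacks the FMP [2].

**What is new.** We prove Theorem 1 using the formula

$$\Phi\;:=\;\theta\wedge\Box\bigl(\theta\to\Diamond(\theta\wedge\neg K_a\theta)\bigr),\qquad\text{where }\theta:=\hat K_b\,p .$$

It says that $\theta$ is true, and that as long as $\theta$ stays true, some announcement makes it true but unknown to $a$. Announcing $\theta$ at that point deletes a world and keeps $\theta$ true. This can be repeated forever, so the model is infinite.

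The proof needs no classification of worlds by quantified formulas and no bisimulations. It never negates an announcement, so it treats APAL, GAL and CAL together. The table compares the two proofs, with named subformulas written out.

| | Proof in [1] | This proof |
|---|---|---|
| Occurrences of $\Box,\Diamond$ in the formula | 8 | 2 |
| Occurrences of $K,\hat K$ in the formula | 42 | 5 |
| Epistemic depth | 4 | 2 |
| Infinite model | three tiers, two shapes of branch | two tiers, one shape of branch |
| GAL and CAL | transferred from APAL | same argument |

Section 3 contains the whole proof. Section 4, which is independent of Section 3, settles the question about positive announcements raised at the end of [1]. To my knowledge that result is new.

**Credit.** Using an atom that does not occur in a given announcement is a standard device, found in [3] and [1]. That two announcements compose into one is also standard ([3], and [4] for groups), and we reprove it. Baltag, Moss and Solecki used endless deletion of worlds to refute the FMP for a language with an explicit iteration operator [5, Proposition 7.9]. The shape of $\Phi$ was suggested by Grzegorczyk's axiom, which holds on finite partial orders but fails on an infinite ascending chain. A different contrast between finite and infinite models for the APAL quantifier, based on announcing formulas that themselves contain quantifiers, appears in Kuijer [6]. The proofs below assume none of these results.

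## 2. Definitions

Let $A$ be the set of agents, with distinct $a,b\in A$, and list the atoms as $p,q_1,q_2,\dots$. *Epistemic formulas* are built from atoms with $\neg$, $\wedge$ and $K_i$ for $i\in A$. We write $\hat K_i$ for $\neg K_i\neg$.

A *model* $M$ consists of a nonempty set of worlds, an equivalence relation $\sim_i$ for each agent, and a valuation of the atoms. The formula $K_i\varphi$ holds at $w$ if $\varphi$ holds throughout the $i$-class of $w$. *Announcing* $\psi$ produces the restriction $M|\psi$ of $M$ to the worlds where $\psi$ holds. We say that these worlds *survive*. The formula $[\psi]\varphi$ holds at $w$ if either $\psi$ is false at $w$ or $M|\psi,w\models\varphi$. Its dual is $\langle\psi\rangle\varphi$.

A *$G$-announcement*, for $G\subseteq A$, is a formula $\bigwedge_{i\in G}K_i\psi_i$ with each $\psi_i$ epistemic. An agent can stay silent by taking $\psi_i=\top$. If $G$ is infinite, all but finitely many agents are silent and their conjuncts are omitted. The only $\emptyset$-announcement is $\top$.

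Each of the three logics adds to the epistemic language the operators $[\psi]$ and one kind of quantifier.

- **APAL:** $\Box\varphi$ holds if $[\psi]\varphi$ holds for every epistemic $\psi$.
- **GAL:** $[G]\varphi$ holds if $[\psi]\varphi$ holds for every $G$-announcement $\psi$.
- **CAL:** $[\!\langle G\rangle\!]\varphi$ holds if for every $G$-announcement $\psi$ there is an $(A\setminus G)$-announcement $\chi$ such that $\psi\to\langle\psi\wedge\chi\rangle\varphi$ holds.

As in [1], we read $\Box$ as $[A]$ in GAL and as $[\!\langle A\rangle\!]$ in CAL. These two operators have the same meaning, since $G=A$ forces $\chi=\top$. We put $\Diamond=\neg\Box\neg$.

In APAL, call every epistemic formula *admissible*. In GAL and CAL, call an epistemic formula *admissible* if it is equivalent to an $A$-announcement. Then in all three logics

$$M,w\models\Box\varphi\quad\text{iff}\quad M|\psi,w\models\varphi\ \text{ for every admissible }\psi\text{ true at }w .$$

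In all three, $\top$ is admissible, and so is $K_i\alpha$ for every epistemic $\alpha$.

## 3. Proof of Theorem 1

**Lemma.** *Announcing two admissible formulas in succession has the same effect as announcing a single admissible formula.*

*Proof.* Let $\psi$ be announced first and $\chi$ second. Define the relativisation $\chi^\psi$ by leaving atoms unchanged, commuting with $\neg$ and $\wedge$, and setting $(K_i\alpha)^\psi=K_i(\psi\to\alpha^\psi)$. By induction on $\chi$, a world of $M|\psi$ satisfies $\chi$ in $M|\psi$ iff it satisfies $\chi^\psi$ in $M$. Hence
$$(M|\psi)|\chi=M|(\psi\wedge\chi^\psi).$$
This settles APAL. For GAL and CAL we may assume $\psi=\bigwedge_iK_i\psi_i$ and $\chi=\bigwedge_iK_i\chi_i$, over the same finite set of agents. Then $\psi\wedge\chi^\psi$ is equivalent to the $A$-announcement $\bigwedge_iK_i\bigl(\psi_i\wedge(\psi\to\chi_i^\psi)\bigr)$. ∎

### $\Phi$ has no finite model

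Suppose $M,s\models\Phi$ with $M$ finite. Call a model $N$ *good* if $N=M|\psi$ for some admissible $\psi$ true at $s$, and $N,s\models\theta$. The model $M=M|\top$ is good, so there is a good model $N$ with fewest worlds.

By the second conjunct of $\Phi$, some admissible announcement turns $N$ into a model $N'$ with
$$N',s\models\theta\wedge\neg K_a\theta .$$

Now announce $\theta=\hat K_bp$ in $N'$. This formula is constant on $b$-classes, so it is equivalent to $K_b\theta$ and hence admissible. For the same reason the whole $b$-class of $s$ in $N'$ survives, so $\theta$ remains true at $s$. By the Lemma, applied twice, $N'|\theta$ is good.

But $\theta$ fails somewhere in $N'$, because $N',s\models\neg K_a\theta$. So $N'|\theta$ has fewer worlds than $N$, a contradiction.

### $\Phi$ is satisfiable

Let $M$ be the following comb, with worlds $s_n$ and $t_n$ for $n\ge0$.

```
   p        p,q1      p,q2      p,q3
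   t0        t1        t2        t3
   |         |         |         |
   b         b         b         b
   |         |         |         |
   s0 --a--  s1 --a--  s2 --a--  s3 --a-- ...
```

The $b$-classes are the pairs $\{s_n,t_n\}$. The $a$-classes are $\{s_0,s_1,\dots\}$ and the singletons $\{t_n\}$. Any other agent has the identity relation. The atom $p$ holds exactly at $t_0,t_1,\dots$, and for $n\ge1$ the atom $q_n$ holds exactly at $t_n$.

In any restriction of $M$ containing $s_n$, the formula $\theta$ holds at $s_n$ iff $t_n$ is present. In particular, $M,s_0\models\theta$.

For the second conjunct, let $\psi$ be admissible and true at $s_0$, with $M|\psi,s_0\models\theta$. Then $s_0$ and $t_0$ both survive $\psi$. Choose $n\ge1$ such that $q_n$ does not occur in $\psi$. Swapping $s_0$ with $s_n$ and $t_0$ with $t_n$ preserves all relations of $M$ and all atoms except $q_n$, so it preserves the truth of $\psi$. Hence $s_n$ and $t_n$ also survive $\psi$.

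In $M|\psi$, announce the admissible formula $K_a\neg q_n$. This deletes $t_n$ and nothing else. Afterwards $\theta$ is true at $s_0$ and false at $s_n$. Since $s_0\sim_a s_n$, this gives $M|\psi,s_0\models\Diamond(\theta\wedge\neg K_a\theta)$.

Thus $M,s_0\models\Phi$, and Theorem 1 is proved for all three logics. ∎

## 4. A further result: positive announcements

*Positive* formulas are built from atoms and negated atoms with $\wedge$, $\vee$ and the $K_i$. The logic APAL⁺ [7] is APAL with $\Box$ ranging over positive formulas only. Whether it has the FMP was left open in [1, Section 4]. Two positive announcements need not compose into one [7], so we use a different formula. As in [1, 2], we combine finitely many witnessing announcements, here by disjunction.

**Theorem 2.** *APAL⁺ does not have the FMP.*

*Proof.* Let
$$\Psi:=p\ \wedge\ K_a\bigl(p\to\Diamond(\hat K_b\neg p\wedge K_a\hat K_bp)\bigr)\ \wedge\ \neg\Diamond K_a(\hat K_b\neg p\wedge\hat K_bp).$$

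*No finite model.* Suppose $M,s\models\Psi$ with $M$ finite. Let $X$ be the set of $p$-worlds in the $a$-class of $s$, so $s\in X$. For each $x\in X$ choose a positive $\psi_x$, true at $x$, with
$$M|\psi_x,x\models\hat K_b\neg p\wedge K_a\hat K_bp .$$
The formula $\psi=\bigvee_{x\in X}\psi_x$ is positive and true at $s$, and $M|\psi$ contains every $M|\psi_x$.

Let $y\sim_a s$ survive $\psi$. Then $y$ survives some $\psi_x$, and $y\sim_a x$. So $y$ is $b$-related to a $p$-world of $M|\psi_x$, and hence of $M|\psi$. It is also $b$-related to a $\neg p$-world of $M|\psi$: to itself if $y\notin X$, and to a world of $M|\psi_y$ if $y\in X$. Thus $M|\psi,s\models K_a(\hat K_b\neg p\wedge\hat K_bp)$, contradicting the third conjunct.

*Satisfiability.* Take worlds $u$, $z$, and $s_n,t_n$ for $n\ge1$. The $b$-classes are
$$\{s_1,t_1,u\},\qquad\{s_n,t_n\}\ \ (n\ge2),\qquad\{z\}.$$
Every other agent, including $a$, has the universal relation. The atom $p$ holds exactly at $s_1,s_2,\dots$, and $q_n$ holds exactly at $t_n$. We show that $\Psi$ holds at $s_1$.

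The first conjunct is clear. For the second, announce $p\vee q_n$ at $s_n$. The survivors are $t_n$ and all the $s_m$, so $\hat K_b\neg p\wedge K_a\hat K_bp$ then holds at $s_n$.

For the third conjunct, suppose that a positive $\psi$ is true at $s_1$, and that $K_a(\hat K_b\neg p\wedge\hat K_bp)$ holds there after announcing it. Since $\sim_a$ is universal, every $b$-class with a survivor has both a surviving $p$-world and a surviving $\neg p$-world.

Choose $n\ge2$ such that $q_n$ does not occur in $\psi$. Define a map $f$ on the original model by
$$f(s_n)=s_1,\qquad f(t_n)=u,\qquad f(z)=t_n,$$
fixing all other worlds. The worlds $w$ and $f(w)$ agree on all atoms except possibly $q_n$, and $w\sim_iv$ implies $f(w)\sim_if(v)$.

By induction, any positive formula without $q_n$ that holds at $f(w)$ also holds at $w$. Literals, $\wedge$ and $\vee$ are immediate. If $K_i\alpha$ holds at $f(w)$ and $v\sim_iw$, then $\alpha$ holds at $f(v)$, and hence at $v$.

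Since $s_1=f(s_n)$ survives $\psi$, so does $s_n$. Then $t_n$ survives, being the only $\neg p$-world in the $b$-class of $s_n$. Since $t_n=f(z)$, the world $z$ survives too. But the $b$-class of $z$ contains no $p$-world, a contradiction. ∎

This proof also recovers the result of [2] for BAPAL, because Boolean formulas are closed under disjunction, include $p\vee q_n$, and are each equivalent to a positive formula.

## References

1. H. van Ditmarsch, T. French and R. Galimullin. No finite model property for logics of quantified announcements. *Proceedings of TARK 2021*, EPTCS. arXiv:2106.11498.
2. H. van Ditmarsch, T. French and R. Galimullin. Satisfiability of quantified Boolean announcements. arXiv:2206.00903, 2022.
3. P. Balbiani, A. Baltag, H. van Ditmarsch, A. Herzig, T. Hoshi and T. de Lima. 'Knowable' as 'known after an announcement'. *Review of Symbolic Logic* 1(3):305–334, 2008.
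4. T. Ågotnes, P. Balbiani, H. van Ditmarsch and P. Seban. Group announcement logic. *Journal of Applied Logic* 8(1):62–81, 2010.
5. A. Baltag, L. S. Moss and S. Solecki. Logics for epistemic actions: completeness, decidability, expressivity. arXiv:2203.06744, 2022.
6. L. B. Kuijer. How arbitrary are arbitrary public announcements? In *Pristine Perspectives on Logic, Language, and Computation*, Springer, 2014.
7. H. van Ditmarsch, T. French and J. Hales. Positive announcements. *Studia Logica* 109, 2021. arXiv:1803.01696.
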